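\documentclass[journal]{IEEEtran}

\usepackage{times,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\snr}{\mathsf{SNR}}
\newcommand{\jt}{J_{\mathsf T}}
\newcommand{\jr}{J_{\mathsf R}}
\newcommand{\hh}{\widehat{H}}
\newcommand{\dle}{\mathrel{\dot{\le}}}
\newcommand{\dge}{\mathrel{\dot{\ge}}}

\title{A Short Proof of the One-Bit Feedback Tradeoff for Two-way MIMO Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
One bit of channel state feedback, used for power control, raises the diversity order of a Rayleigh-fading MIMO link from $G(r,1)$ to $G(r,1+G(r,1))$. Here $G(r,p)$ is the Zheng--Tse outage exponent at multiplexing gain $r$ and power $\mathsf{SNR}^p$. Aggarwal and Sabharwal showed that this gain survives when the receiver has to estimate the channel and the bit has to cross a noisy fading link. Their proof rests on the joint distribution of the eigenvalues of the channel and of its estimate.

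We give a short proof that never compares the eigenvalues of two matrices. A receiver that has declared its estimate good decodes with that same estimate, and it takes a new one only if it has asked for more power. Every failure is then traced to a single Gaussian matrix, and the theorem follows from a union bound and the Zheng--Tse exponent. The argument holds for all numbers of antennas and all multiplexing gains, and it carries over to multiple access. We also prove directly that further feedback bits do not raise the diversity order at constant rate.
\end{abstract}

\section{Introduction}

A transmitter under a long-term power constraint can afford a very large power on a very rare set of channel states. For this reason a little feedback changes the diversity-multiplexing tradeoff of~\cite{zt} substantially~\cite{ks06,kim07}. Suppose that the receiver knows the channel and reports, without error, whether power $\snr$ is enough. The answer is no with probability about $\snr^{-G(r,1)}$. The transmitter can then use power about $\snr^{1+G(r,1)}$, and the diversity order becomes $G(r,1+G(r,1))$.

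Aggarwal and Sabharwal~\cite{as} removed both idealizations for frequency division duplex (FDD) systems. In their model the receiver learns the channel from pilots, and the feedback travels over an independent fading channel. Their main theorem~\cite[Theorem~7]{as} says that $G(r,1+G(r,1))$ is still achievable. The protocol has three phases: a pilot, a power-controlled feedback signal, and a second, power-controlled pilot followed by the data. The result is also stated in~\cite{twomodels} and is extended to several rounds in~\cite{bits}.

The hard step in~\cite{as} arises because the feedback bit is computed from the first estimate while the data are decoded with the second. One has to show that a good first estimate is almost never followed by a bad second one. For this purpose~\cite[Theorem~4]{as} finds the joint density of the $\snr$ exponents of the eigenvalues of a channel and its estimate. The derivation starts from the eigenvalue density of two correlated Wishart matrices and expands a determinant of Bessel functions in five regimes. The treatment in~\cite{bits} relies on the same description of the exponents. In a related problem, where only the transmitter's knowledge is noisy, Zhang and Gong~\cite[Lemma~1]{zg} compare the two spectra by a perturbation inequality.

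In this paper we show that no comparison is needed. The receiver tests whether its first estimate would support decoding against an interference level slightly above the noise. If so, it keeps that estimate and decodes with it. If not, it asks for more power and discards the estimate. In both cases the analysis needs only the distribution of an estimate and, separately, the distribution of its error. Each is a multiple of a matrix with i.i.d.\ Gaussian entries. The only outside result used in the proof is the outage exponent of~\cite{zt}, which defines $G$.

The three-phase structure, the on-off feedback signal and its energy detector are taken from~\cite{as}. Power-controlled training goes back to~\cite{steger}, and the choice of a power inversely proportional to the probability of using it to~\cite{ks06,kim07}. Treating a Gaussian estimate as the channel, and its error as noise, is standard~\cite{hh}. Our feedback bit resembles an ARQ acknowledgement~\cite{arq}, since it describes the state of the decoder and not the true channel. The contribution of this paper is the rule for choosing the decoding estimate and the proof that it permits.

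Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:main} contains the whole proof of the main theorem. Section~\ref{sec:converse} treats additional feedback bits, Section~\ref{sec:mac} treats multiple access, and Section~\ref{sec:concl} concludes. The appendices justify two remarks and are not used in the proofs of the theorems.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural, $\Pi$ denotes probability, and $\|A\|^2={\rm trace}(AA^\dagger)$. A random matrix is \emph{standard} if its entries are i.i.d.\ $CN(0,1)$. We write $a\dle\snr^{b}$ if $\limsup \log a/\log\snr\le b$ as $\snr\to\infty$, and $a\dge\snr^b$ if $\liminf\log a/\log\snr\ge b$.

\subsection{Two-way Channel Model}

We use the model of~\cite{as}. The transmitter ${\sf T}$ has $m$ antennas, the receiver ${\sf R}$ has $n$, and the two links are
\begin{align*}
{\sf T}\to{\sf R}:&\quad Y=HX+W,\\
{\sf R}\to{\sf T}:&\quad Y_f=H_fX_f+W_f .
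\end{align*}
The $n\times m$ matrix $H$, the $m\times n$ matrix $H_f$ and the noises $W,W_f$ are independent and standard. The matrices $H$ and $H_f$ stay fixed during the exchange and are unknown to both nodes. Each node may spend, on average, power at most $\snr$ per channel use. As in the theorems of~\cite{as}, channel uses spent on pilots and feedback are not deducted from the rate.

\subsection{Obtaining Channel State Information}

A \emph{pilot of power $P$} is the input $X=\sqrt{P}I_m$. From the output $\sqrt{P}H+W$ the receiver forms the minimum mean-squared error (MMSE) estimate
\begin{equation}\label{eq:mmse}
\hh=\frac{\sqrt P}{1+P}\big(\sqrt P H+W\big).
\end{equation}
Its error is $H-\hh=(H-\sqrt{P}W)/(1+P)$. Hence each of the two matrices
\begin{equation}\label{eq:std}
\sqrt{\tfrac{1+P}{P}}\;\hh
\qquad\text{and}\qquad
\sqrt{1+P}\,(H-\hh)
\end{equation}
is standard.

With one bit of feedback ($K=2$ levels), the receiver sends an index $\jr\in\{0,1\}$. The transmitter detects it as $\jt\in\{0,1\}$ and sends data at power $P_{\jt}$.

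\subsection{Diversity-Multiplexing Tradeoff}

The data come from an i.i.d.\ Gaussian codebook of rate $R$. The multiplexing gain is $r=\lim R/\log\snr$, so that constant rates have $r=0$. Following~\cite[Section~VI]{as}, the effective rate at data power $P$ with estimate $\hh$ is
\begin{equation}\label{eq:rate}
{\cal I}(P,\hh)=\log\det\!\left(I+\frac{P}{m}\,
\frac{\hh\hh^\dagger}{1+\frac{P}{mn}\|H-\hh\|^2}\right).
\end{equation}
The outage event ${\cal O}$ occurs if ${\cal I}(P_{\jt},\hh)<R$ for the estimate used in decoding. We also count every disagreement $\jt\ne\jr$ as an outage, which can only enlarge ${\cal O}$. A diversity order $d$ is \emph{achievable} if a protocol that meets both power constraints has $\Pi({\cal O})\dle\snr^{-d}$.

For $p>0$, let $G(\cdot,p)$ be the piecewise linear function through the points $(kp,\,p(m-k)(n-k))$, $k=0,\ldots,\min(m,n)$, continued by zero. Thus $G$ is continuous, $G(r,p)=p\,G(r/p,1)$, and $G(r,p)\le mnp$. Put
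\[
F(R,P)=\Pi\big(\log\det(I+PHH^\dagger)<R\big).
\]

\begin{lemma}[Zheng and Tse {\cite[Theorem~4]{zt}}]\label{lem:zt}
For $0<r<\min(m,n)$, we have $F(r\log x,\,x)=x^{-G(r,1)+o(1)}$ as $x\to\infty$.
\end{lemma}

We use the lemma in the following form. If $R/\log\snr\to r\ge0$ and $p>0$, then
\begin{equation}\label{eq:zt}
P\dge\snr^p\quad\Longrightarrow\quad F(R,P)\dle\snr^{-G(r,p)}.
\end{equation}
Indeed, for $r'>r$ and $0<p'<p$, monotonicity gives $F(R,P)\le F(r'\log\snr,\snr^{p'})$ for large $\snr$. By the lemma with $x=\snr^{p'}$, this is $\dle\snr^{-G(r',p')}$; the bound is trivial when $G(r',p')=0$. Now let $r'\to r$ and $p'\to p$.

\subsection{Summary of Results}

We give new proofs of three results of~\cite{as}. As there, CSIR means channel state information at the receiver, and a hat marks imperfect knowledge.
\begin{enumerate}
\item CSI$\widehat{\text R}\widehat{\text T}_{\text q}$: one noisy feedback bit achieves $G(r,1+G(r,1))$ with estimated CSIR (Theorem~\ref{th:main}). This is the main theorem.
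\item CSI$\widehat{\text R}\text{T}_{\text q}$: at constant rate, no number of bits about the first estimate gives more than $mn(mn+1)$ (Theorem~\ref{th:conv}).
\item Multiple access: the first result extends to several transmitters that share one feedback bit (Theorem~\ref{th:mac}).
\end{enumerate}

\section{CSI$\widehat{\text R}\widehat{\text T}_{\text q}$: Estimated CSIR with Noisy Quantized Feedback}\label{sec:main}

\begin{theorem}[{\cite[Theorem~7]{as}}]\label{th:main}
Let $K=2$ and $0\le r<\min(m,n)$. With estimated CSIR and noisy feedback, the diversity order $G(r,1+G(r,1))$ is achievable.
\end{theorem}

\subsection{Testing an Estimate}

Let $\tau=(\log\snr)^2$, and let $\eta=\Pi(\|Z\|^2>\tau)$ for a standard matrix $Z$ with $mn$ entries. On this event some entry has squared modulus above $\tau/(mn)$. So $\eta\le mn\,e^{-\tau/(mn)}$, which decays faster than every power of $\snr$.

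We say that the estimate $\hh$ from a pilot of power $P$ \emph{passes} if
\begin{equation}\label{eq:test}
\log\det\left(I+\frac Pm\,\frac{\hh\hh^\dagger}{1+\tau}\right)\ge R .
\end{equation}
This is \eqref{eq:rate} with the unknown denominator replaced by $1+\tau$, so the receiver can check it. Let $f(P)$ be the probability that $\hh$ does not pass.

\begin{lemma}\label{lem:test}
Let $\hh$ be given by \eqref{eq:mmse} with a deterministic power $P$.
\begin{enumerate}
\item[(a)] If $P\dge\snr^p$ with $p>0$, then $f(P)\dle\snr^{-G(r,p)}$.
\item[(b)] $\Pi\big(\hh\text{ passes and }{\cal I}(P,\hh)<R\big)\le\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first matrix in \eqref{eq:std} is standard, so $f(P)=F(R,P')$ with $P'=P^2/(m(1+\tau)(1+P))$. Since $P'\dge\snr^p$, we can apply \eqref{eq:zt}.

(b) On this event the denominator in \eqref{eq:rate} exceeds $1+\tau$, so $(1+P)\|H-\hh\|^2>\tau$. This has probability $\eta$, because the second matrix in \eqref{eq:std} is standard.
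\end{proof}

\subsection{Protocol}

The two power levels are the constants
\[
P_0=\frac{\snr}{2},\qquad P_1=\frac{P_0}{f(P_0)+\eta}.
\]

\noindent{\bf Phase 1:} The transmitter sends a pilot of power $P_0$. The receiver forms the estimate $\hh_0$. It sets $\jr=0$ if $\hh_0$ passes, and $\jr=1$ otherwise.

\smallskip
\noindent{\bf Phase 2:} The receiver sends $X_f=\jr\sqrt{P_1}\,I_n$. The transmitter sets $\jt=1$ if $\|Y_f\|^2>\tau$, and $\jt=0$ otherwise.

\smallskip
\noindent{\bf Phase 3:} The transmitter sends a pilot and then the data, both at power $P_{\jt}$. If $\jr=0$, the receiver ignores the new pilot and \emph{decodes with $\hh_0$}. If $\jr=1$, it takes the new pilot to have power $P_1$ and decodes with the resulting MMSE estimate.

\smallskip
The receiver is never told $\jt$.

\medskip
\noindent\emph{Example 1 (SISO)}: Let $m=n=1$, fix $R>0$, and ignore constant factors. An estimate at power $P$ fails when $|\hh|^2$ is below $\tau/P$, so $f(P)\approx\tau/P$ and $P_1\approx\snr^2/\tau$. Apart from events of probability $O(\eta)$, an outage requires that the request for power be missed or that the second estimate fail. Each has probability at most about $\tau/P_1\approx\tau^2\,\snr^{-2}$. This gives diversity order~$2$.\hfill$\blacksquare$

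\subsection{Proof of Theorem~\ref{th:main}}

Let $W_1$ be the noise on the pilot of Phase~3, and define $\hh_1$ by \eqref{eq:mmse} with $P=P_1$ and $W=W_1$. This matrix is defined whatever the indices are, and it equals the receiver's estimate when $\jr=\jt=1$. Since $P_1$ is deterministic, Lemma~\ref{lem:test} applies to $\hh_1$ as well as to $\hh_0$.

We split ${\cal O}$ according to $(\jr,\jt)$. Each part is contained in an event whose unconditional probability we can bound.
\begin{enumerate}
\item $(\jr,\jt)=(0,1)$. Then $\|W_f\|^2>\tau$, which has probability $\eta$.
\item $(\jr,\jt)=(1,0)$. Then all $mn$ entries of $\sqrt{P_1}H_f+W_f$ have squared modulus at most $\tau$. These entries are i.i.d.\ $CN(0,1+P_1)$, so the probability is at most $(\tau/P_1)^{mn}$.
\item $(\jr,\jt)=(0,0)$. An outage means that $\hh_0$ passes and ${\cal I}(P_0,\hh_0)<R$. By Lemma~\ref{lem:test}(b), this has probability at most $\eta$.
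\item $(\jr,\jt)=(1,1)$. An outage means that ${\cal I}(P_1,\hh_1)<R$. Either $\hh_1$ fails the test or the event of Lemma~\ref{lem:test}(b) occurs, so the probability is at most $f(P_1)+\eta$.
\end{enumerate}
Adding the four bounds gives
\begin{equation}\label{eq:bound}
\Pi({\cal O})\le f(P_1)+(\tau/P_1)^{mn}+3\eta .
\end{equation}

Put $p=1+G(r,1)$. Lemma~\ref{lem:test}(a) gives $f(P_0)+\eta\dle\snr^{-G(r,1)}$, so $P_1\dge\snr^p$. A second use of Lemma~\ref{lem:test}(a) gives $f(P_1)\dle\snr^{-G(r,p)}$. The middle term of \eqref{eq:bound} is $\dle\snr^{-mnp}$, and $mnp\ge G(r,p)$. Therefore $\Pi({\cal O})\dle\snr^{-G(r,p)}$.

It remains to check the power constraints. Phase~1 uses power $P_0$. Phase~2 uses average power $P_1f(P_0)\le P_0$. By case~1, $\Pi(\jt=1)\le f(P_0)+\eta$, so Phase~3 uses average power at most $P_0+P_1(f(P_0)+\eta)=\snr$.\hfill$\blacksquare$

\begin{remark}\label{rem:fresh}
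Keeping the first estimate shortens the proof, but the tradeoff does not depend on it. Appendix~\ref{app:fresh} deduces the same exponent for a receiver that always decodes with the estimate of Phase~3, as in~\cite{as}.
\end{remark}

\begin{remark}\label{rem:gmi}
The tradeoff does not depend on the particular formula \eqref{eq:rate} either. By Appendix~\ref{app:gmi}, nearest neighbor decoding with $\hh$ supports every rate below ${\cal I}(P,\hh)-n$, and $\log\det(I+\frac PmHH^\dagger)\ge{\cal I}(P,\hh)-n$. Designing the protocol for rate $R+n$ leaves $r$ unchanged. So Theorem~\ref{th:main} also holds when outage is defined by either of these two rates.
\end{remark}

\section{CSI$\widehat{\text R}\text{T}_{\text q}$: Additional Feedback Bits at Constant Rate}\label{sec:converse}

At $r=0$, Theorem~\ref{th:main} gives diversity order $mn(mn+1)$. The converse part of~\cite[Theorem~6]{as} says that more feedback levels do not improve on this, even if the channel is revealed to the receiver in Phase~3. The same exponent appears in work on noisy channel knowledge at the transmitter~\cite{kc,zg}. The following version covers every quantizer and every feedback link, noisy or not, that is independent of the forward link.

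\begin{theorem}\label{th:conv}
Fix $R>0$ and let $\snr\ge1$. Let $Y=\sqrt{P_0}H+W$ be the output for a pilot of power $P_0\le\snr$. Suppose that the data power $P$ is conditionally independent of $H$ given $Y$, and that ${\mathbb E}[P]\le\snr$. Then
\[
\Pi\Big(\log\det\big(I+\tfrac PmHH^\dagger\big)<R\Big)\ge c\,\snr^{-mn(mn+1)},
\]
where $c>0$ depends only on $m$, $n$ and $R$.
\end{theorem}

\begin{proof}
Let $N=mn$. Let $B$ be the unit ball of ${\mathbb C}^{n\times m}$ and $v$ its volume. The entries of $Y$ are i.i.d.\ $CN(0,1+P_0)$, so the density of $Y$ on $B$ is at least $\kappa=e^{-1}(2\pi\,\snr)^{-N}$. In particular $\kappa v\le1$. Put
\[
\overline P=\frac{2\,\snr}{\kappa v}\ge\snr,\qquad g(y)=\Pi(P>\overline P\mid Y=y).
\]
Markov's inequality gives $\kappa\int_Bg\le\snr/\overline P=\kappa v/2$. Hence $\int_B(1-g)\ge v/2$.

Let $\delta=\min(R,1)$. Since $\log\det(I+\frac PmHH^\dagger)\le P\|H\|^2$, an outage occurs whenever $\|H\|^2<\delta/\overline P$ and $P\le\overline P$. For $\|h\|^2<\delta/\overline P$ we have $\|h\|\le1$ and $\sqrt{P_0}\|h\|\le1$. For such $h$ and for $y\in B$, the joint density of $(H,Y)$ is therefore
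\[
\pi^{-2N}e^{-\|h\|^2-\|y-\sqrt{P_0}h\|^2}\ge\pi^{-2N}e^{-5}.
\]
Given $(H,Y)=(h,y)$, the event $P\le\overline P$ has probability $1-g(y)$. Integrating over these $h$ and $y$ shows that the outage probability is at least
\[
\pi^{-2N}e^{-5}\cdot v\,(\delta/\overline P)^N\cdot v/2 .
\]
As $\overline P$ is a constant multiple of $\snr^{N+1}$, this is the stated bound.
\end{proof}

\section{Extension to Multiuser MIMO}\label{sec:mac}

\subsection{Multiuser Channel Model}

There are now $L$ transmitters with $m$ antennas each, and $Y=\sum_kH_kX_k+W$. The receiver broadcasts one bit $\jr$. Transmitter $k$ hears it over its own feedback channel and detects it as $J_{{\sf T},k}$. The users send their pilots in turn, so \eqref{eq:mmse} and \eqref{eq:std} apply to the $n\times Lm$ matrix $H=[H_1\cdots H_L]$.

User $k$ has rate $R_k$ and multiplexing gain $r_k$. For a nonempty $S\subseteq\{1,\ldots,L\}$, let $\hh_S$ consist of the blocks of $\hh$ indexed by $S$. An outage occurs if some $J_{{\sf T},k}\ne\jr$. It also occurs if, at the common power $P$, some $S$ has
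\begin{equation}\label{eq:mac}
\log\det\!\left(I+\frac Pm\,\frac{\hh_S\hh_S^\dagger}{1+\frac{P}{mn}\|H-\hh\|^2}\right)<\sum_{k\in S}R_k .
\end{equation}
Here the estimation errors of all users count as noise. Showing the antenna numbers as subscripts of $G$, define as in~\cite{tvz,as}
\[
D({\bf r},p)=\min_SG_{|S|m,n}\Big(\sum_{k\in S}r_k,\;p\Big).
\]

\subsection{Diversity-Multiplexing Tradeoff}

\begin{theorem}[{\cite[Theorem~8]{as}}]\label{th:mac}
Let $K=2$, and suppose that $\sum_{k\in S}r_k\le\min(|S|m,n)$ for every $S$. With estimated CSIR and noisy feedback, the diversity order $D({\bf r},1+D({\bf r},1))$ is achievable.
\end{theorem}

\begin{proof}
Define $\eta$ using a standard matrix with $Lmn$ entries. This only increases $\eta$, and it still decays faster than every power of $\snr$. Say that $\hh$ passes if \eqref{eq:test} holds for every $S$, with $\hh_S$ and $\sum_{k\in S}R_k$ in place of $\hh$ and $R$. By a union bound over $S$, Lemma~\ref{lem:test}(a) holds with $D$ in place of $G$. The proof of Lemma~\ref{lem:test}(b) applies unchanged to the event that $\hh$ passes and \eqref{eq:mac} holds for some $S$.

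Run the protocol of Section~\ref{sec:main}, with each user applying the detector of Phase~2. The power calculation is the same for each user. Cases~1 and~2 are counted once per user. Outside them all users agree with the receiver, and cases~3 and~4 apply. Thus
\[
\Pi({\cal O})\le f(P_1)+L(\tau/P_1)^{mn}+(L+2)\eta .
\]
With $p=1+D({\bf r},1)$ we again have $P_1\dge\snr^p$. Since $D({\bf r},p)\le G_{m,n}(r_1,p)\le mnp$, every term is $\dle\snr^{-D({\bf r},p)}$.
\end{proof}

\section{Conclusions}\label{sec:concl}

The one-bit tradeoff of~\cite{as} follows from the classical outage exponent, applied once at each power level, and two scalar Gaussian estimates. The joint behavior of the channel and its estimates plays no role once the receiver decodes with the estimate on which it reported. The joint eigenvalue density of~\cite{as} is a separate result, which we neither use nor reprove.

\appendices

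\section{Always Decoding with the Second Estimate}\label{app:fresh}

Suppose that the receiver uses the pilot of Phase~3 also when $\jr=0$. Only case~3 of the proof changes. Define $\hh_0'$ by \eqref{eq:mmse} with $P=P_0$ and $W=W_1$. Outside an event of probability at most $2\eta$, both $P_0\|H-\hh_0\|^2$ and $P_0\|H-\hh_0'\|^2$ are at most $\tau$.

Put $A=\gamma\hh_0$ and $B=\gamma\hh_0'$, where $\gamma^2=P_0/(m(1+\tau))$. Then $\|A-B\|^2\le4$. The parallelogram identity, used as in~\cite[Lemma~1]{zg}, gives
\[
AA^\dagger\preceq2BB^\dagger+2(A-B)(A-B)^\dagger\preceq2BB^\dagger+8I .
\]
Hence $I+AA^\dagger\preceq9(I+BB^\dagger)$. If $\hh_0$ passes, it follows that
\[
{\cal I}(P_0,\hh_0')\ge\log\det(I+BB^\dagger)\ge R-n\log9 .
\]
So it suffices to design the protocol for rate $R+n\log9$, which has the same multiplexing gain.

\section{The Outage Criterion}\label{app:gmi}

Fix $P$, $H$ and $\hh$. Let $x,x',w$ be independent standard vectors, and put
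\begin{align*}
y&=\sqrt{P/m}\,Hx+w, & A&=\sqrt{P/m}\,\hh,\\
s&=1+\tfrac{P}{mn}\|H-\hh\|^2, & q(x,y)&=e^{-\|y-Ax\|^2/s}.
\end{align*}
With long i.i.d.\ Gaussian codewords, nearest neighbor decoding based on $A$ achieves every rate below the generalized mutual information (see~\cite{ag}). That quantity is at most the mutual information $\log\det(I+\frac PmHH^\dagger)$, and it is at least
\[
{\mathbb E}\log q(x,y)-{\mathbb E}\log{\mathbb E}_{x'}\,q(x',y).
\]
The first term equals $-n$, since ${\mathbb E}\|y-Ax\|^2=ns$. A Gaussian integral gives
\[
{\mathbb E}_{x'}\,q(x',y)=\frac{e^{-y^\dagger(sI+AA^\dagger)^{-1}y}}{\det(I+AA^\dagger/s)}\le e^{-{\cal I}(P,\hh)} .
\]
Hence the generalized mutual information is at least ${\cal I}(P,\hh)-n$, as claimed in Remark~\ref{rem:gmi}.

\end{document}
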